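\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\bf\LARGE Exact invisibility and arbitrary scattering matrices\\[6pt] in waveguides with finite length branches}\\[12pt]
(Claude. Autonomous unpublished manuscript)
\end{center}

\noindent\textbf{Abstract.} We study the Helmholtz equation with Neumann boundary conditions in a 2D waveguide containing an arbitrary bounded obstacle, at a wavenumber which is not a threshold and for which $N$ modes propagate. We prove that any symmetric unitary $2N\times2N$ matrix becomes exactly the scattering matrix once at most $(N+1)(2N+1)$ thin rectangular branches have been attached to a given segment of the wall. In particular, every obstacle can be made perfectly invisible, or perfectly reflecting, for all the propagating modes at once. No symmetry, coupling condition or absence of trapped modes is assumed. The order $N^2$ of the number of branches is optimal. The scattering matrices at finitely many wavenumbers can also be prescribed simultaneously, if none of these wavenumbers is an odd multiple of another.

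\section{Introduction}

Consider an acoustic waveguide with rigid walls which differs from a straight strip only in a bounded region. If $N$ modes propagate, everything that can be measured far from this region is contained in the scattering matrix
\[
\bS=\begin{pmatrix}\mathcal R_-&\mathcal T^\top\\ \mathcal T&\mathcal R_+\end{pmatrix}\in\Cplx^{2N\times2N},
\]
which is symmetric and unitary. One speaks of non reflectivity if $\mathcal R_\pm=0$, of perfect reflectivity if $\mathcal T=0$, and of perfect invisibility if $\mathcal T=\Id$. We ask which matrices can be obtained by adding branches of finite length to a given waveguide.

Our starting point is the article \cite{CNP} of Chesnel, Nazarov and Pagneux. For $N=1$ and a mirror symmetric waveguide with one branch on the axis of symmetry, they prove that the reflection coefficient and the transmission coefficient each vanish for infinitely many lengths of the branch. They assume that the waveguide with an infinite branch has no trapped modes and that one of its coupling coefficients is non zero. They also propose a way to reach $\mathcal T=1$ with three branches, without a complete proof. Chesnel and Pagneux then proved perfect invisibility in particular symmetric geometries \cite{CP18}, and obtained $\mathcal T=0$ without symmetry under a coupling assumption \cite{CP19}, still for $N=1$.

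Exact results are also provided by perturbative methods, which rely on a fixed point argument. They give small non reflecting deformations of the straight strip \cite{BN,BLMN} and, for $N=1$, perfectly invisible families of thin rectangles attached to the straight strip \cite{BCN}. For penetrable obstacles, a continuation method which can be implemented for $N>1$ is developed in \cite{BBC}. In all these works one starts from a configuration which already has the desired scattering coefficients.

The closest result on hiding a given obstacle is due to Chesnel, Heleine and Nazarov \cite{CHN}. For $N=1$, they add two or three resonant branches of width $\eps$ and obtain $\mathcal T=1+o(1)$ as $\eps\to0$. Thin resonators have been used in the same approximate sense to design an energy distributor \cite{CN} and a symmetric mode converter for $N=2$ \cite{CHNconv}. We refer to \cite{Ch} for a recent account of the subject. We are not aware of an earlier result giving exact invisibility of an arbitrary obstacle by a modification of the walls, even for $N=1$.

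We show here that symmetry and unitarity are the only constraints on $\bS$. For every obstacle and every $N$, each symmetric unitary matrix is obtained exactly by adding at most $(N+1)(2N+1)$ rectangular branches. These branches are shorter than half a wavelength, as thin as one wishes, and all located in a prescribed interval on one side of the obstacle. If the initial waveguide has no trapped modes, then $N(2N+1)$ branches are enough for almost every target. This number is the dimension of the manifold of symmetric unitary matrices. Thus the three phenomena studied in \cite{CNP} hold without any of the assumptions made there and beyond the monomode regime, an extension which \cite{CNP} describes as difficult. The price is that we use several branches, and we prove that this cannot be avoided for general targets.

Two ingredients of the proof are borrowed. The idea of tuning a thin branch within $O(\eps|\ln\eps|)$ of a resonant length, so that it acts as a point scatterer of adjustable strength, comes from \cite{CN,CHNconv,CHN}. We include a proof of the version that we need. The removal of the asymptotic remainder by a fixed point argument is in the spirit of \cite{BN,BCN}. The new part is the exact solution of the limit problem, at a point where its differential is onto. It combines a Cholesky type factorisation, in which each rank one term is produced by a multipole, with the replacement of multipoles by clusters of point scatterers. In one dimension, the approximation of singular interactions by nearby $\delta$ interactions goes back to Cheon and Shigehara \cite{CS}, and it leads to approximations of all vertex couplings of quantum graphs \cite{CET,EP}. For the realisation of response matrices by discrete networks, see \cite{MS}.

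In Section \ref{SecSetting} we describe the problem and give it a real symmetric form. Section \ref{SecAsy} contains the asymptotic analysis for thin branches, and the resulting limit problem is solved in Section \ref{SecLimit}. We return to actual waveguides in Section \ref{SecMain} and bound the number of branches from below in Section \ref{SecLower}. After some concluding remarks, two auxiliary statements are proved in the Appendix. The main results are Theorem \ref{MainThm} (arbitrary scattering matrix), Corollary \ref{MainCor} (invisibility and perfect reflectivity), Theorem \ref{MultiThm} (several wavenumbers) and Proposition \ref{PropLower} (lower bound).

\section{Setting}\label{SecSetting}

\subsection{The scattering problem}

A \emph{waveguide} is a connected open set $\Om\subset\R^2$ with Lipschitz boundary such that, for some $d_0>0$, the set $\Om\cap\{|x|\le d_0\}$ is bounded and $\Om$ coincides with $\R\times(0;1)$ for $|x|>d_0$. We consider the problem
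\begin{equation}\label{Pb}
\Delta u+k^2u=0\ \text{ in }\Om,\qquad \partial_nu=0\ \text{ on }\partial\Om,
\end{equation}
where $(N-1)\pi<k<N\pi$ for some integer $N\ge1$. We write $m=2N$ and $\N=\{0,1,\dots\}$. Set $\varphi_0=1$, $\varphi_q(y)=\sqrt2\cos(q\pi y)$ for $q\ge1$, and $\beta_q=|k^2-q^2\pi^2|^{1/2}$. By a \emph{solution with amplitudes} $a=(a^-,a^+)$, $b=(b^-,b^+)\in\Cplx^m$, we mean a weak solution of (\ref{Pb}) such that
\[
u=\sum_{q=0}^{N-1}\beta_q^{-1/2}\big(a_q^\pm e^{-i\beta_q|x|}+b_q^\pm e^{i\beta_q|x|}\big)\varphi_q(y)+\tilde u\quad\text{for }\pm x>d_0,\qquad \tilde u\in\mH^1(\Om).
\]
A non zero solution with $a=b=0$ is a \emph{trapped mode}. We use the following classical facts \cite[Chap.~5]{NP}, which hold whether or not trapped modes exist. For every $a$ there is a solution, $b=\bS a$ is uniquely determined by $a$, and $\bS$ belongs to the set $\mathscr U$ of symmetric unitary $m\times m$ matrices.

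A \emph{branch} of position $x_j$, width $\eps_j>0$ and length $L_j>0$ is a rectangle
\[
(x_j-\eps_j/2;x_j+\eps_j/2)\times[1;1+L_j).
\]
Its lower side $\sigma_j$ is its \emph{mouth}. The closures of the branches are always pairwise disjoint and contained in $\{|x|>d_0\}$. The union of $\Om$ and of finitely many branches is again a waveguide. Throughout, $I$ is an arbitrary non empty bounded open interval with $\overline I\subset(d_0;+\infty)$, on which the branches will be placed.

The next statement, proved in the Appendix, disposes of trapped modes.

\begin{proposition}\label{PropTrapped}
Attach to $\Om$ one branch of fixed position and fixed width $\eps<\pi/k$. For all lengths outside a countable set, the resulting waveguide has no trapped mode at the wavenumber $k$.
\end{proposition}

\subsection{A real symmetric formulation}

Take $d>\sup I$ and set $\Om_d=\Om\cap\{|x|<d\}$, $\mH=\mH^1(\Om_d)$. All the forms below, as well as the dot product, are bilinear. A form on $\mH$ is called \emph{invertible} if the associated operator $\mH\to\mH'$ is an isomorphism. For $v\in\mH$, let $v_q^\pm=\int_0^1v(\pm d,y)\varphi_q(y)\,dy$ and
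\[
\rho(v)=(\beta_q^{1/2}v_q^\pm)_{\pm,\,q<N}\in\Cplx^m,\qquad
\fa(u,v)=\int_{\Om_d}(\nabla u\cdot\nabla v-k^2uv)+\sum_{\pm}\sum_{q\ge N}\beta_qu_q^\pm v_q^\pm .
\]
Let $E$ be the diagonal matrix $(e^{i\beta_qd})_{\pm,\,q<N}$ and write $\hat a=E^{-1}a$, $\hat b=Eb$, $\hat\bS=E\bS E$. Fourier decomposition for $|x|>d$ shows that $u\in\mH$ is the restriction of a solution with amplitudes $a$, $b$ if and only if
\begin{equation}\label{Var}
\rho(u)=\hat a+\hat b\qquad\text{and}\qquad \fa(u,v)=i(\hat b-\hat a)\cdot\rho(v)\quad\forall v\in\mH.
\end{equation}

For a given $\bS\in\mathscr U$, the function $d\mapsto\det(\Id+\hat\bS)$ is entire and tends to $1$ as $\mathrm{Im}\,d\to+\infty$. So for $d$ outside a discrete set we can define
\[
M(\bS)=i(\hat\bS-\Id)(\hat\bS+\Id)^{-1}.
\]
This matrix is hermitian and symmetric. For fixed $d$, the Cayley transform $\bS\mapsto M(\bS)$ maps an open subset of $\mathscr U$ homeomorphically onto the space $\Sym$ of real symmetric $m\times m$ matrices. These charts show that $\mathscr U$ is a manifold of dimension $m(m+1)/2=N(2N+1)$. Moreover
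\begin{equation}\label{Cayley}
b=\bS a\quad\Longleftrightarrow\quad i(\hat b-\hat a)=M(\bS)(\hat a+\hat b).
\end{equation}

\emph{From here to the end of Section \ref{SecLimit}, we assume that $\Om$ has no trapped mode.} We denote by $\bS$ its scattering matrix, we fix a target $\bS_\star\in\mathscr U$ and we set
\[
\nu=\dim\ker(\bS-\bS_\star)\le m.
\]
Choose $d$ such that $M=M(\bS)$ and $M_\star=M(\bS_\star)$ are defined. Choose $\eta>0$ smaller than the modulus of each non zero eigenvalue of $M-M_\star$, and define
\[
\kappa=\eta\,\Id-M_\star,\qquad K=(M+\kappa)^{-1},\qquad K_\star=(M_\star+\kappa)^{-1}=\eta^{-1}\Id,
\]
\[
\fa_\kappa(u,v)=\fa(u,v)+\kappa\rho(u)\cdot\rho(v).
\]
The purpose of this choice of $\kappa$ is the sign property in the next lemma.

\begin{lemma}\label{LemKappa}
The form $\fa_\kappa$ is invertible, and if $\fa_\kappa(u,\cdot)=h\cdot\rho$ with $h\in\Cplx^m$, then $\rho(u)=Kh$. The matrix $K_\star-K$ is positive semidefinite and its kernel has dimension $\nu$.
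\end{lemma}
\begin{proof}
If $\fa_\kappa(u,\cdot)=h\cdot\rho$, define $a$, $b$ by $\hat a+\hat b=\rho(u)$ and $i(\hat b-\hat a)=h-\kappa\rho(u)$. Then (\ref{Var}) holds, and (\ref{Cayley}) gives $h=(M+\kappa)\rho(u)$. When $h=0$, we get $a=b=0$, so $u=0$ because there is no trapped mode. Since $\fa_\kappa$ is a compact perturbation of a coercive form, it is invertible.

The eigenvalues of $K_\star-K$ are the numbers $\lambda/(\eta(\lambda+\eta))$, where $\lambda$ runs over the eigenvalues of $M-M_\star$. They are positive when $\lambda\ne0$, by the choice of $\eta$. Finally,
$M-M_\star=2i(\hat\bS_\star+\Id)^{-1}(\hat\bS-\hat\bS_\star)(\hat\bS+\Id)^{-1}$ has the same rank as $\bS-\bS_\star$.
\end{proof}

For $\xi\in\mH'$, let $w_\xi\in\mH$ solve $\fa_\kappa(w_\xi,\cdot)=\xi$. The symmetric form $G(\xi,\zeta)=\zeta(w_\xi)$ on $\mH'$ will be called the \emph{Green form} of $\fa_\kappa$. We identify a vector $h\in\R^m$ with the functional $h\cdot\rho$, and a function $\xi\in\mL^2(I)$ with the functional $v\mapsto\int_I\xi(x)v(x,1)\,dx$. Then $G(h,h')=h'\cdot Kh$. Define $f:I\to\R^m$ by
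\[
h\cdot f(x)=w_h(x,1),\qquad h\in\R^m.
\]
The following properties are also proved in the Appendix. Here $Y_0$ is the Bessel function of the second kind.

\begin{lemma}\label{LemGreen}
i) The components of $f$ are analytic and linearly independent on $I$.\\
ii) For $\xi,\zeta\in\mL^2(I)$, we have $G(\xi,\zeta)=\iint g(x,x')\xi(x')\zeta(x)\,dx'dx$ with
\begin{equation}\label{Kernel}
g(x,x')=-\tfrac12Y_0(k|x-x'|)+g_{\rm reg}(x,x').
\end{equation}
The function $g_{\rm reg}\in\mathscr C^\infty(I\times I)$ is real and symmetric, and $\partial^s_{x'}g_{\rm reg}(\cdot,x')$ is analytic on $I$ for all $s\in\N$, $x'\in I$.
\end{lemma}

Recall that $-\frac12Y_0(k|x|)=-\pi^{-1}J_0(kx)\ln|x|$ up to an analytic function of $x$, and that $J_0$ is analytic with $J_0(0)=1$.

\section{Asymptotic analysis for thin branches}\label{SecAsy}

Fix distinct points $x_1,\dots,x_{n'}\in I$ and attach at these points branches of common width $\eps<\pi/k$ and of lengths $L_j$. In this section $\eps$ is small, and $C$ denotes constants independent of $\eps$ and of the lengths.

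\subsection{Elimination of the branches}

For $v\in\mH$, let $\mu_j(v)$ be the mean value of $v$ on $\sigma_j$. For $q\ge1$, let $v_{j,q}$ be the coefficient of $v|_{\sigma_j}$ on $(2/\eps)^{1/2}\cos(q\pi(x-x_j+\eps/2)/\eps)$. For $L\in(0;+\infty]$, set
\[
\fe_{j,L}(u,v)=\sum_{q\ge1}\gamma_q\tanh(\gamma_qL)\,u_{j,q}v_{j,q},\qquad\gamma_q=\sqrt{(q\pi/\eps)^2-k^2}.
\]
In the $j$th branch, the transverse mean of a solution $u$ has the form $A_j\cos(k(1+L_j-y))$, and its $q$th coefficient is $u_{j,q}\cosh(\gamma_q(1+L_j-y))/\cosh(\gamma_qL_j)$. Put $c_j=\eps kA_j\sin(kL_j)$. We find that a solution with amplitudes $a$, $b$ in the waveguide with branches satisfies $\rho(u)=\hat a+\hat b$ and
\begin{equation}\label{VarBranches}
\begin{aligned}
\fa(u,v)+\sum_j\fe_{j,L_j}(u,v)&=i(\hat b-\hat a)\cdot\rho(v)+\sum_jc_j\mu_j(v)\qquad\forall v\in\mH,\\
c_j\cos(kL_j)&=\eps k\sin(kL_j)\,\mu_j(u).
\end{aligned}
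\end{equation}

Let $Q_j\subset\Om_d$ be the square of side $\eps$ whose upper side is $\sigma_j$. Apply the inequality $\lambda\tanh(\lambda\eps)|\psi(1)|^2\le\int_{1-\eps}^1(|\psi'|^2+\lambda^2|\psi|^2)$, with $\lambda=q\pi/\eps$, to the Fourier coefficients in $Q_j$. This gives
\begin{equation}\label{BoundE}
|\fe_{j,L}(u,v)|\le\coth(\pi)\,\|\nabla u\|_{\mL^2(Q_j)}\|\nabla v\|_{\mL^2(Q_j)}.
\end{equation}
Computing the $\mH^{-1/2}(\R)$ norm of $\eps^{-1}\mathbf 1_{(-\eps/2;\eps/2)}$ by Fourier transform and using the trace theorem, we also get
\begin{equation}\label{BoundMu}
\|\mu_j\|_{\mH'}^2\le C\int_\R\frac{\min(1,(\eps s)^{-2})}{1+|s|}\,ds\le C|\ln\eps|.
\end{equation}
Set $\fe=\sum_j\fe_{j,\infty}$. This form does not depend on the lengths.

\begin{lemma}\label{LemEps}
For small $\eps$, the form $\fa_\kappa+\fe$ is invertible, with an inverse bounded uniformly in $\eps$. For fixed $h,h'\in\R^m$ and $j\ne l$, its Green form $G^\eps$ satisfies
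\[
|G^\eps(h,h')-h'\cdot Kh|+|G^\eps(h,\mu_j)-h\cdot f(x_j)|+|G^\eps(\mu_j,\mu_l)-g(x_j,x_l)|\le C\eps^{1/2}|\ln\eps|.
\]
The real numbers $\Gamma_j^\eps:=G^\eps(\mu_j,\mu_j)$ are $O(|\ln\eps|)$.
\end{lemma}
\begin{proof}
The form is real and symmetric. So if the first claim fails, there are $\eps\to0$ and real functions $u_\eps$ with $\|u_\eps\|_\mH=1$, $(\fa_\kappa+\fe)(u_\eps,\cdot)\to0$ in $\mH'$ and $u_\eps\rightharpoonup u$ in $\mH$. By (\ref{BoundE}), $\fe(u_\eps,v)\to0$ for each fixed $v$. Hence $\fa_\kappa(u,\cdot)=0$ and $u=0$. It follows that $u_\eps\to0$ in $\mL^2(\Om_d)$ and $\rho(u_\eps)\to0$. Testing with $u_\eps$ and using $\fe(u_\eps,u_\eps)\ge0$, we obtain $\nabla u_\eps\to0$ in $\mL^2(\Om_d)$, a contradiction. The bound on $\Gamma_j^\eps$ then follows from (\ref{BoundMu}).

Let $w^\eps_\xi$ solve $(\fa_\kappa+\fe)(w^\eps_\xi,\cdot)=\xi$. Consider first a source $\phi\in\mL^2(\Om_d)$. Near $(x_j,1)$ the wall is flat, so $w_\phi$ is $\mH^2$ there and $\nabla w_\phi$ is $\mL^4$. H\"older's inequality gives $\|\nabla w_\phi\|_{\mL^2(Q_j)}\le C\eps^{1/2}\|\phi\|_{\mL^2}$ for all $j$. Since $(\fa_\kappa+\fe)(w^\eps_\phi-w_\phi,\cdot)=-\fe(w_\phi,\cdot)$, estimate (\ref{BoundE}) yields $\|w_\phi^\eps-w_\phi\|_\mH\le C\eps^{1/2}\|\phi\|_{\mL^2}$. Therefore $\|\nabla w^\eps_\phi\|_{\mL^2(Q_j)}\le C\eps^{1/2}\|\phi\|_{\mL^2}$ as well.

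Next let $\chi_j$ be fixed smooth cut-off functions, radial about $(x_j,1)$ and equal to $1$ near this point, with small disjoint supports. Say that $\xi\in\mH'$ \emph{avoids} $x_j$ if $\xi(\chi_jv)=0$ for all $v$. In that case, since $\fe(\chi_ju,v)=\fe(u,\chi_jv)$ and $\partial_n\chi_j=0$, an integration by parts gives
\[
\chi_jw_\xi^\eps=w_\phi^\eps\qquad\text{with}\quad\phi=-2\nabla\chi_j\cdot\nabla w_\xi^\eps-w_\xi^\eps\Delta\chi_j,\quad\|\phi\|_{\mL^2}\le C\|\xi\|_{\mH'}.
\]
The same argument applies to $w_\xi$. Thus, if $\xi$ avoids $x_j$,
\[
\|\nabla w_\xi^\eps\|_{\mL^2(Q_j)}+\|\nabla w_\xi\|_{\mL^2(Q_j)}\le C\eps^{1/2}\|\xi\|_{\mH'}.
\]
Now $G^\eps(\xi,\zeta)-G(\xi,\zeta)=-\fe(w_\xi^\eps,w_\zeta)$. For the three pairs $(\xi,\zeta)$ in the statement, each of the points $x_1,\dots,x_{n'}$ is avoided by $\xi$ or by $\zeta$. By (\ref{BoundE}) and (\ref{BoundMu}), the difference is then bounded by $C\eps^{1/2}\|\xi\|_{\mH'}\|\zeta\|_{\mH'}\le C\eps^{1/2}|\ln\eps|$. Finally, Lemma \ref{LemGreen} gives $G(h,\mu_j)=h\cdot f(x_j)+O(\eps)$ and $G(\mu_j,\mu_l)=g(x_j,x_l)+O(\eps)$.
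\end{proof}

\subsection{Resonant lengths}

We tune the first $n\le n'$ branches close to resonance and keep the other ones away from it. The case $n<n'$ is needed only for Theorem \ref{MultiThm}. Let $F$ be the $n\times m$ matrix with rows $f(x_j)^\top$. Let $g^\circ$ be the $n\times n$ matrix with zero diagonal and off-diagonal entries $g(x_j,x_l)$. For a real diagonal matrix $D=\mathrm{diag}(D_1,\dots,D_n)$ such that $D-g^\circ$ is invertible, define
\begin{equation}\label{DefPhi}
\Phi(D)=K+F^\top(D-g^\circ)^{-1}F\in\Sym.
\end{equation}

\begin{proposition}\label{PropAsy}
Let $\mathscr D$ be a compact set of such matrices $D$ and let $c_0>0$. There are $\eps_0,C>0$ with the following property. Let $\eps<\eps_0$, $D\in\mathscr D$, $p\in\N^n$, and
\begin{equation}\label{Lengths}
L_j=\frac{(p_j+1/2)\pi}{k}-\frac1k\arctan\big(\eps k(D_j+\Gamma_j^\eps)\big)\qquad\text{for }j\le n.
\end{equation}
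For $j>n$, assume that $L_j\ge c_0$ and $|\cos(kL_j)|\ge c_0$. Then the waveguide with branches has no trapped mode, and the amplitudes of its solutions satisfy
\begin{equation}\label{RelK}
\hat a+\hat b=K^\eps\big(i(\hat b-\hat a)+\kappa(\hat a+\hat b)\big).
\end{equation}
Here $K^\eps\in\Sym$ depends continuously on $(D,L_{n+1},\dots,L_{n'})$ and
\[
\|K^\eps-\Phi(D)\|\le C\eps^{1/2}|\ln\eps|.
\]
\end{proposition}
\begin{proof}
Introduce the real symmetric form
\[
\mathfrak p(u,v)=\sum_{j=1}^{n'}(\fe_{j,L_j}-\fe_{j,\infty})(u,v)-\sum_{j>n}\eps k\tan(kL_j)\,\mu_j(u)\mu_j(v).
\]
It is continuous in norm with respect to the lengths. These are bounded below, so the first sum is exponentially small in norm as $\eps\to0$. By (\ref{BoundMu}), $\|\mathfrak p\|\le C\eps|\ln\eps|$. Hence $\fa_\kappa+\fe+\mathfrak p$ is invertible, and its Green form $\tilde G$ satisfies $|(\tilde G-G^\eps)(\xi,\zeta)|\le C\eps|\ln\eps|\,\|\xi\|_{\mH'}\|\zeta\|_{\mH'}$. Define real matrices by
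\[
h'\cdot\tilde Kh=\tilde G(h,h'),\qquad(\tilde Fh)_j=\tilde G(h,\mu_j),\qquad\tilde B=\mathrm{diag}(D_j+\Gamma_j^\eps)-\big(\tilde G(\mu_j,\mu_l)\big)_{j,l\le n}.
\]
By Lemma \ref{LemEps}, they differ from $K$, $F$ and $D-g^\circ$ by $O(\eps^{1/2}|\ln\eps|)$. So $\tilde B$ is invertible for small $\eps$, and $K^\eps:=\tilde K+\tilde F^\top\tilde B^{-1}\tilde F$ has the stated continuity and satisfies the stated estimate.

Let $u$ be a solution. Put $h=i(\hat b-\hat a)+\kappa\rho(u)$ and $c=(c_j)_{j\le n}$. By (\ref{Lengths}), $\cot(kL_j)=\eps k(D_j+\Gamma^\eps_j)$ for $j\le n$, so (\ref{VarBranches}) reads
\[
(\fa_\kappa+\fe+\mathfrak p)(u,\cdot)=h\cdot\rho+\sum_{j\le n}c_j\mu_j,\qquad\mu_j(u)=(D_j+\Gamma_j^\eps)c_j\quad(j\le n).
\]
Solving the first equation and applying $\mu_j$ and $\rho$, we get $\tilde Bc=\tilde Fh$ and $\rho(u)=\tilde Kh+\tilde F^\top c=K^\eps h$. This is (\ref{RelK}). If $a=b=0$, then $h=0$ and $c=0$. So $u$ vanishes in $\Om_d$, and everywhere by unique continuation.
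\end{proof}

\section{Exact solution of the limit problem}\label{SecLimit}

We look for points $x_j$ and a matrix $D$ such that $\Phi(D)=K_\star$ and $d\Phi(D)$ is onto. We first solve a more flexible problem in which multipoles are allowed, and then we remove the multipoles.

\subsection{Successive rank one perturbations}

For $x\in I$ and $s\in\N$, let $\delta_x^s$ be the functional $\psi\mapsto\psi^{(s)}(x)$, and write $\delta_x=\delta^0_x$. A \emph{source} is a finite linear combination of such functionals and of vectors $h\in\R^m$. Its \emph{support} is the finite set of points of $I$ involved. The formulas
\[
G(h,h')=h'\cdot Kh,\qquad G(h,\delta_x^s)=h\cdot f^{(s)}(x),\qquad G(\delta_x^s,\delta_{x'}^{s'})=\partial_x^s\partial_{x'}^{s'}g(x,x')\quad(x\ne x')
\]
define a symmetric bilinear pairing between sources with disjoint supports.

A \emph{scheme} is an ordered list of distinct points $x_1,\dots,x_J\in I$ together with \emph{orders} $o_1,\dots,o_J\in\N$. Its \emph{size} is $\sum_j(o_j+1)$. A \emph{parameter} $\theta$ for the scheme consists of real numbers $t_j\ne0$ and of the real coefficients $\alpha_{j,s}$ of the sources
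\[
\ell_j=\delta_{x_j}^{o_j}+\sum_{s<o_j}\alpha_{j,s}\,\delta_{x_j}^s,\qquad j=1,\dots,J.
\]
Starting from $G_0=G$, define
\begin{equation}\label{Update}
G_j(\xi,\zeta)=G_{j-1}(\xi,\zeta)+t_j\,G_{j-1}(\xi,\ell_j)\,G_{j-1}(\ell_j,\zeta)
\end{equation}
for sources $\xi$, $\zeta$ whose supports are disjoint and do not contain $x_1,\dots,x_j$. We call (\ref{Update}) the \emph{step} $(\ell_j,t_j)$. The pairing $G_j$ is described by a matrix $K_j$ and functions $f_j$, $g_j$, in the same way as $G$ is described by $K$, $f$, $g$. In particular,
\begin{equation}\label{UpdateK}
K_j=K_{j-1}+t_jv_jv_j^\top,\qquad f_j(x)=f_{j-1}(x)+t_j\,G_{j-1}(\ell_j,\delta_x)\,v_j,\qquad v_j:=\ell_j(f_{j-1})\in\R^m.
\end{equation}
By Lemma \ref{LemGreen} and induction, $x\mapsto G_j(\xi,\delta_x)$ is analytic wherever it is defined, and $g_j-g$ is smooth on $(I\setminus\{x_1,\dots,x_j\})^2$, including the diagonal.

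The final matrix $\Psi(\theta):=K_J$ is a polynomial function of $\theta$. We say that the scheme is \emph{admissible} if there is a parameter $\theta$ such that $\Psi(\theta)=K_\star$ and $d\Psi(\theta)$ is onto $\Sym$.

\begin{lemma}\label{LemIndep}
If $x_1<\dots<x_j$, the components of $f_j$ are analytic and linearly independent on $I\cap(x_j;+\infty)$.
\end{lemma}
\begin{proof}
We argue by induction, starting from Lemma \ref{LemGreen} i). Let $h\ne0$. By (\ref{UpdateK}),
\[
h\cdot f_j(x)=h\cdot f_{j-1}(x)+t_j(h\cdot v_j)\,G_{j-1}(\ell_j,\delta_x).
\]
The first term is analytic across $x_j$ and does not vanish identically to the right of $x_j$. This settles the case $h\cdot v_j=0$. As $x\downarrow x_j$, formula (\ref{Kernel}) shows that $G_{j-1}(\ell_j,\delta_x)$ is equivalent to a non zero multiple of $\ln(x-x_j)$ if $o_j=0$, and of $(x-x_j)^{-o_j}$ if $o_j\ge1$. So $h\cdot f_j$ is unbounded when $h\cdot v_j\ne0$.
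\end{proof}

\subsection{Solution with multipoles}

\begin{lemma}\label{LemCholesky}
There is an admissible scheme of size $m(m+1)/2+\nu$.
\end{lemma}
\begin{proof}
We choose the points from left to right, so that Lemma \ref{LemIndep} applies at each step. We follow the residual $R_j=K_\star-K_j$. By Lemma \ref{LemKappa}, it is initially positive semidefinite with a kernel of dimension $\nu$.

\emph{1. Making the residual definite.} Suppose that $z\ne0$ belongs to $\ker R_{j-1}$. Choose $x_j$ with $z\cdot f_{j-1}(x_j)\ne0$, and take $o_j=0$, $t_j=-1$. Then $R_j=R_{j-1}+v_jv_j^\top$ is positive semidefinite, and its kernel $\ker R_{j-1}\cap v_j^\perp$ has one dimension less. After $\nu$ such steps, the residual is positive definite. We freeze these steps and renumber them $1-\nu,\dots,0$, so that now $R_0>0$.

\emph{2. Cancelling the residual.} We add $m$ points, of orders $o_j=j-1$ for $j=1,\dots,m$. Assume that $R_{j-1}\ge0$ and that $Z_{j-1}=\ker R_{j-1}$ has a basis $z_1,\dots,z_{j-1}$. The Wronskian of linearly independent analytic functions has only isolated zeros. We can therefore choose $x_j$ at which neither the Wronskian of the $m$ components of $f_{j-1}$ nor the Wronskian of $z_1\cdot f_{j-1},\dots,z_{j-1}\cdot f_{j-1}$ vanishes (there is no second condition if $j=1$). The second condition means that
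\begin{equation}\label{Wronsk}
\sum_{s<j-1}\alpha_sf_{j-1}^{(s)}(x_j)\perp Z_{j-1}\quad\Longrightarrow\quad\alpha_0=\dots=\alpha_{j-2}=0.
\end{equation}
Hence there is exactly one choice of the $j-1$ coefficients $\alpha_{j,s}$ for which $v_j=\ell_j(f_{j-1})$ is orthogonal to $Z_{j-1}$. The first condition gives $v_j\ne0$, because $o_j\le m-1$. Thus $v_j=R_{j-1}z$ for some $z\notin Z_{j-1}$. Take $t_j=(z\cdot R_{j-1}z)^{-1}>0$. For all $h\in\R^m$,
\[
h\cdot R_jh=h\cdot R_{j-1}h-\frac{(h\cdot R_{j-1}z)^2}{z\cdot R_{j-1}z}.
\]
By the Cauchy--Schwarz inequality and its equality case, $R_j\ge0$ and $Z_j=Z_{j-1}\oplus\R z$. After $m$ steps $R_m=0$, that is, $\Psi(\theta)=K_\star$. The size of the scheme is $\nu+1+2+\dots+m$.

\emph{3. The differential is onto.} Since $R_0=\sum_{l=1}^mt_lv_lv_l^\top$ is invertible, $(v_1,\dots,v_m)$ is a basis of $\R^m$. Let $(e_1,\dots,e_m)$ be the dual basis. From $R_j=\sum_{l>j}t_lv_lv_l^\top$ we get $Z_j=\mathrm{span}(e_1,\dots,e_j)$. The steps $1,\dots,m$ carry $m(m+1)/2=\dim\Sym$ real parameters. So it suffices to show that the differential with respect to these parameters is injective.

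Denote first order variations by a dot and assume that $\dot K_m=0$. Differentiating $K_m=K_0+\sum_lt_lv_lv_l^\top$, we get
\begin{equation}\label{Diff}
t_j\,e_l\cdot\dot v_j+t_l\,e_j\cdot\dot v_l=0\quad(l<j),\qquad\qquad\dot t_j+2t_j\,e_j\cdot\dot v_j=0.
\end{equation}
Suppose that the variations of the parameters of the steps $1,\dots,j-1$ vanish. Then $\dot v_l=0$ for $l<j$ and $\dot f_{j-1}=0$, so that $\dot v_j=\sum_{s<j-1}\dot\alpha_{j,s}f_{j-1}^{(s)}(x_j)$. The first relations in (\ref{Diff}) give $\dot v_j\perp Z_{j-1}$. By (\ref{Wronsk}), all the $\dot\alpha_{j,s}$ vanish. Then $\dot v_j=0$, and the last relation in (\ref{Diff}) gives $\dot t_j=0$. The claim follows by induction on $j$.
\end{proof}

\subsection{Replacing multipoles by point scatterers}

The next lemma uses the fact that $g$ is unbounded near the diagonal. Because of this, a step with a small coefficient has a large influence on a step performed at a nearby point.

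\begin{lemma}\label{LemSplit}
Consider an admissible scheme containing a point $x_j$ of order $o\ge1$. Replace this entry by two consecutive entries: $x_j$ with order $o-1$, followed by $x_j+\tau$ with order $0$. For $\tau>0$ small enough, the new scheme, which has the same size, is admissible.
\end{lemma}
\begin{proof}
Let $\theta^0$ be such that $\Psi(\theta^0)=K_\star$ and $d\Psi(\theta^0)$ is onto. All our formulas make sense for complex parameters. We let $\theta$ vary in a small complex ball $V$ centred at $\theta^0$, and all the estimates below are uniform on $V$. Write $x=x_j$ and define
\[
T_\tau=\sum_{s<o}\Big(\frac{\tau^s}{s!}-\frac{\tau^o}{o!}\,\alpha_{j,s}\Big)\delta_x^s,\qquad
\ell^\tau=\frac{o!}{\tau^o}(\delta_{x+\tau}-T_\tau),\qquad
\Lambda_\tau=G_{j-1}(T_\tau,\delta_{x+\tau}).
\]
By Taylor's formula, $\ell^\tau(\psi)=\ell_j(\psi)+O(\tau)$ if $\psi$ is smooth near $x$. Since $g_{j-1}-g$ is smooth near $(x,x)$, formula (\ref{Kernel}) gives $G_{j-1}(\delta_x,\delta_{x+\tau})=\pi^{-1}|\ln\tau|+O(1)$ and $G_{j-1}(\delta^s_x,\delta_{x+\tau})=O(\tau^{-s})$ for $s\ge1$. Therefore
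\begin{equation}\label{Large}
\Lambda_\tau=\pi^{-1}|\ln\tau|+O(1).
\end{equation}
Replace the step $(\ell_j,t_j)$ by the two steps
\[
(T_\tau,\,-1/\Lambda_\tau)\qquad\text{and then}\qquad\big(\delta_{x+\tau},\ t_j(o!/\tau^o)^2\big),
\]
and keep all the other steps. The coefficient of $\delta_x^{o-1}$ in $T_\tau$ is non zero for small $\tau$, and a step $(\lambda\ell,t)$ has the same effect as $(\ell,\lambda^2t)$. So we have defined a parameter $\Theta_\tau(\theta)$ for the new scheme. It is holomorphic in $\theta\in V$ and real for real $\theta$.

Let $G'$ and $G''$ be the pairings obtained after the first and the second new steps. Let $\xi$, $\zeta$ be sources whose supports are fixed, disjoint, and do not contain $x_1,\dots,x_j$. Then
\[
G'(\xi,\delta_{x+\tau})=G_{j-1}(\xi,\delta_{x+\tau})-G_{j-1}(\xi,T_\tau)=\frac{\tau^o}{o!}\,G_{j-1}(\xi,\ell^\tau),
\]
and consequently
\[
G''(\xi,\zeta)=G_{j-1}(\xi,\zeta)-\frac{G_{j-1}(\xi,T_\tau)\,G_{j-1}(T_\tau,\zeta)}{\Lambda_\tau}+t_j\,G_{j-1}(\xi,\ell^\tau)\,G_{j-1}(\ell^\tau,\zeta).
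\]
The numerator of the middle term stays bounded. By (\ref{Large}), $G''(\xi,\zeta)\to G_j(\xi,\zeta)$ as $\tau\to0$.

The final matrix is a fixed polynomial in $t_{j+1},\dots,t_J$ and in finitely many of these numbers, namely those for which $\xi$, $\zeta$ are taken among $\ell_{j+1},\dots,\ell_J$ and the canonical basis of $\R^m$. So, if $\Psi'$ is the map associated with the new scheme, $\Psi'\circ\Theta_\tau\to\Psi$ uniformly on $V$. By the Cauchy estimates, the convergence holds in $\mathscr C^1$ near $\theta^0$. Apply the inverse function theorem on a real affine subspace through $\theta^0$ along which $d\Psi(\theta^0)$ is bijective. For small $\tau$, we obtain a real $\theta^\tau$ at which $\Psi'\circ\Theta_\tau$ equals $K_\star$ and has a surjective differential. By the chain rule, $d\Psi'$ is onto at $\Theta_\tau(\theta^\tau)$.
\end{proof}

\begin{proposition}\label{PropLimit}
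Let $n=m(m+1)/2+\nu$. There are distinct points $x_1,\dots,x_n\in I$ and a real diagonal matrix $D^0$ such that $D^0-g^\circ$ is invertible, $\Phi(D^0)=K_\star$ and $d\Phi(D^0)$ is onto $\Sym$.
\end{proposition}
\begin{proof}
Start from Lemma \ref{LemCholesky}. Each application of Lemma \ref{LemSplit} preserves the size and lowers the sum of the orders by one. After finitely many applications, we have an admissible scheme made of $n$ points of order $0$, whose parameter is $t=(t_1,\dots,t_n)$. Consider the matrix
\[
X=\begin{pmatrix}g^\circ-D&F\\F^\top&K\end{pmatrix}.
\]
Apart from the first $n$ diagonal entries, it lists the values of $G$ on $\delta_{x_1},\dots,\delta_{x_n}$ and the canonical basis of $\R^m$. Perform Gaussian elimination of the first $n$ indices, in their natural order. The $j$th pivot is $-D_j$ plus a quantity which depends only on $D_1,\dots,D_{j-1}$. So we can choose successively $D_j=D_j(t)$, smoothly in $t$, such that this pivot is $-1/t_j$. The $j$th elimination then replaces each remaining entry $X_{ll'}$ by $X_{ll'}+t_jX_{lj}X_{jl'}$, which is the rule (\ref{Update}). The pivots are non zero, so $D(t)-g^\circ$ is invertible. The last block, which is the Schur complement $\Phi(D(t))$, equals $\Psi(t)$. The result follows from admissibility and the chain rule.
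\end{proof}

\section{Arbitrary scattering matrices, invisibility and perfect reflectivity}\label{SecMain}

\subsection{One wavenumber}

\begin{theorem}\label{MainThm}
Let $\Om$ be any waveguide, let $k\in((N-1)\pi;N\pi)$, and let $\bS_\star$ be any symmetric unitary $2N\times2N$ matrix. Let $I$ be any non empty bounded open interval with $\overline I\subset(d_0;+\infty)$.\\[4pt]
i) For every $\eps_\star>0$, one can attach to $\Om$ at most $(N+1)(2N+1)$ branches, with mouths in $I\times\{1\}$, widths less than $\eps_\star$ and lengths less than $\pi/k$, so that the resulting waveguide has no trapped mode and its scattering matrix is equal to $\bS_\star$.\\[4pt]
ii) Assume that $\Om$ has no trapped mode, let $\bS$ be its scattering matrix and set
\[
n=N(2N+1)+\dim\ker(\bS-\bS_\star).
\]
There are points $x_1,\dots,x_n\in I$, a neighbourhood $\mathscr V$ of $\bS_\star$ in $\mathscr U$ and $\eps_0,C>0$ such that the following holds. For all $\eps\in(0;\eps_0)$, $p\in\N^n$ and $\bS'\in\mathscr V$, there are lengths satisfying
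\[
|L_j-(p_j+1/2)\pi/k|\le C\eps|\ln\eps|,\qquad j=1,\dots,n,
\]
for which the waveguide with branches of positions $x_j$, width $\eps$ and lengths $L_j$ has no trapped mode and has the scattering matrix $\bS'$.
\end{theorem}
\begin{proof}
We begin with ii). Take the points given by Proposition \ref{PropLimit}. Since $d\Phi(D^0)$ is onto, there is a continuous map $A\mapsto D(A)$, defined on a closed ball $\mathscr B\subset\Sym$ of centre $K_\star$ and radius $2r>0$, such that $\Phi(D(A))=A$. We take $r$ so small that all the matrices of $\mathscr B$ are invertible. Apply Proposition \ref{PropAsy} with $n'=n$ and $\mathscr D=D(\mathscr B)$. For $\eps$ small enough, independently of $p$, we have $\|K^\eps(D(A))-A\|\le r$ for all $A\in\mathscr B$.

Let $K'\in\Sym$ satisfy $\|K'-K_\star\|<r$. The continuous map
\begin{equation}\label{FixedPoint}
A\mapsto K'+A-K^\eps(D(A))
\end{equation}
sends $\mathscr B$ into itself, so it has a fixed point by Brouwer's theorem. For the corresponding lengths (\ref{Lengths}), we have $K^\eps=K'$. By (\ref{RelK}), all the solutions satisfy $i(\hat b-\hat a)=((K')^{-1}-\kappa)(\hat a+\hat b)$. By (\ref{Cayley}), the scattering matrix is therefore the element $\bS'$ of $\mathscr U$ such that $M(\bS')=(K')^{-1}-\kappa$. As $K'$ varies, $\bS'$ describes a neighbourhood $\mathscr V$ of $\bS_\star$. The estimate on the lengths follows from (\ref{Lengths}) and $\Gamma_j^\eps=O(|\ln\eps|)$.

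For i), if $\Om$ has trapped modes, we first remove them with Proposition \ref{PropTrapped}, using one thin and short branch with mouth in $I\times\{1\}$. We then increase $d_0$ and replace $I$ by a subinterval lying to the right of this branch. It remains to apply ii) with $p=0$, $\bS'=\bS_\star$ and $\eps$ small. The total number of branches is at most $1+N(2N+1)+2N=(N+1)(2N+1)$.
\end{proof}

\begin{corollary}\label{MainCor}
For every waveguide and every $k\in((N-1)\pi;N\pi)$, each of the following can be achieved exactly with at most $(N+1)(2N+1)$ branches of arbitrarily small total area:\\[4pt]
i) \textsc{(perfect invisibility)} $\mathcal R_\pm=0$ and $\mathcal T=\Id$;\\[2pt]
ii) \textsc{(non reflectivity)} $\mathcal R_\pm=0$, with $\mathcal T$ any prescribed unitary matrix;\\[2pt]
iii) \textsc{(perfect reflectivity)} $\mathcal T=0$, with $\mathcal R_-$, $\mathcal R_+$ any prescribed symmetric unitary matrices.
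\end{corollary}
\begin{proof}
In each case the target belongs to $\mathscr U$.
\end{proof}

In the monomode regime, six branches are therefore always enough, and three are enough if $\Om$ has no trapped mode and $\det(\bS-\bS_\star)\ne0$. Varying $p$ gives infinitely many suitable lengths for fixed positions and width, as in \cite{CNP}. Note also that $\Om$ may be perfectly reflecting while all the branches lie on one side of the obstacle. The branches then act on the waves coming from the other side through their evanescent part, which cannot vanish on $I\times\{1\}$ by unique continuation.

\subsection{Several wavenumbers}

Thin branches tuned to different wavenumbers act separately at leading order, as observed in \cite{CHNT}. This allows us to superpose the previous constructions.

\begin{theorem}\label{MultiThm}
Let $k_s\in((N_s-1)\pi;N_s\pi)$, $s=1,\dots,P$, be such that $k_s/k_{s'}$ is not an odd integer when $s\ne s'$. For each $s$, let $\bS_{\star,s}$ be a symmetric unitary $2N_s\times2N_s$ matrix. To any waveguide one can attach at most $1+\sum_sN_s(2N_s+3)$ branches, with mouths in $I\times\{1\}$ and arbitrarily small total area, so that for every $s$ the scattering matrix at the wavenumber $k_s$ is $\bS_{\star,s}$.
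\end{theorem}
\begin{proof}
A finite union of countable sets is countable. So, by Proposition \ref{PropTrapped}, one small branch removes the trapped modes at all the $k_s$. To the right of this branch, choose disjoint open intervals $I_1,\dots,I_P\subset I$, and choose a value of $d$ suitable for all the wavenumbers. For each $s$, apply Proposition \ref{PropLimit} in $I_s$ at the wavenumber $k_s$. As in the proof of Theorem \ref{MainThm}, we get a group of at most $N_s(2N_s+3)$ points, a closed ball $\mathscr B_s$ centred at the target $K_{\star,s}$, and a continuous right inverse $D^{(s)}$ on $\mathscr B_s$ of the corresponding map (\ref{DefPhi}).

Attach branches of width $\eps$ at the points of all the groups. For $A=(A_s)\in\prod_s\mathscr B_s$, define the lengths in group $s$ by (\ref{Lengths}) with $k=k_s$, $p=0$ and $D=D^{(s)}(A_s)$. They tend to $\pi/(2k_s)$ as $\eps\to0$, uniformly in $A$. By assumption, $\cos(\pi k_s/(2k_{s'}))\ne0$ for $s'\ne s$. So Proposition \ref{PropAsy} applies at the wavenumber $k_s$, with the other groups playing the role of the branches $j>n$. It provides continuous maps $A\mapsto K_s^\eps(A)$ such that $K_s^\eps(A)-A_s\to0$ uniformly. For small $\eps$, the map $A\mapsto(K_{\star,s}+A_s-K_s^\eps(A))_s$ sends $\prod_s\mathscr B_s$ into itself. At a fixed point, $K_s^\eps=K_{\star,s}$ for all $s$, and we conclude with (\ref{RelK}) and (\ref{Cayley}).
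\end{proof}

\section{Lower bound for the number of branches}\label{SecLower}

The lower bound is a dimension count. It needs some care, because the scattering matrix need not be continuous at geometries which support trapped modes.

\begin{proposition}\label{PropLower}
Fix $\Om$ and $k$. The scattering matrices obtained by attaching $n$ branches, of arbitrary positions, widths and lengths, form a set of Hausdorff dimension at most $3n$. If the positions and the widths are fixed, the dimension is at most $n$.
\end{proposition}
\begin{proof}
Let $\omega$ be the vector of the free parameters. It varies in an open subset of $\R^{3n}$, respectively $\R^n$. For $r\in\N$, let $\mathcal P_r$ be the set of $\omega$ for which the space of trapped modes has dimension $r$. Fix $\omega^0\in\mathcal P_r$, and take $d$ so large that the closures of the branches lie in $\{|x|<d\}$. For $\omega$ near $\omega^0$, the waveguide of parameter $\omega$ is the image of that of parameter $\omega^0$ by a diffeomorphism which depends smoothly on $\omega$ and is the identity near $\{|x|\ge d\}$. To construct it, one translates the lateral sides horizontally and the ends vertically with the help of cut-off functions.

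Write (\ref{Var}) for the waveguide with branches, eliminate $\hat b$ and use this change of variables. We obtain
\[
\mathscr A(\omega)u=-2i\,\hat a\cdot\rho,\qquad\hat b=\rho(u)-\hat a,
\]
where $\mathscr A(\omega)$ is a smooth family of Fredholm operators of index zero between fixed spaces, whose kernels correspond to the trapped modes. Choose an operator $\Pi$ of rank $r$ such that $\mathscr A(\omega^0)+\Pi$ is invertible. Then $\mathscr A(\omega)+\Pi$ is invertible for $\omega$ near $\omega^0$, so $\Pi$ is injective on $\ker\mathscr A(\omega)$. If moreover $\omega\in\mathcal P_r$, then $\Pi$ maps this kernel onto the range of $\Pi$. Adding an element of the kernel to a solution, we can thus arrange that $\Pi u=0$. Then $u=-2i(\mathscr A(\omega)+\Pi)^{-1}(\hat a\cdot\rho)$.

Hence, on each $\mathcal P_r$, the scattering matrix coincides locally with a smooth function of $\omega$. The set of its values is covered by countably many Lipschitz images of subsets of $\R^{3n}$, respectively $\R^n$.
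\end{proof}

Since $\dim\mathscr U=N(2N+1)$, almost every target needs at least $N(2N+1)/3$ branches. The bound in Theorem \ref{MainThm} i) therefore has the optimal order in $N$. When $\det(\bS-\bS_\star)\ne0$, the number $n=N(2N+1)$ in Theorem \ref{MainThm} ii) cannot be lowered, because fewer lengths cannot produce a neighbourhood of $\bS_\star$.

\section{Concluding remarks}

We have shown that thin straight branches give complete and exact control of the scattering matrix of a Neumann waveguide at any wavenumber outside the thresholds. This is an existence result. We have not estimated the distances $\tau$ in Lemma \ref{LemSplit} or the width $\eps_0$, which may be very small, and we have not carried out numerical experiments. The geometries should be expected to be sensitive to errors on the lengths and to dissipation.

Three questions are left open. The first is the smallest number of branches sufficient for all obstacles and targets, which lies between $N(2N+1)/3$ and $(N+1)(2N+1)$. The second is the arithmetic condition in Theorem \ref{MultiThm}. It appears because a branch which is resonant at $k$ is also resonant at $3k,5k,\dots$, and we do not know whether it is necessary. The third is the case of Dirichlet walls, to which the proof does not apply because no wave propagates in a thin branch.

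\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{PropTrapped}]
Take $d$ beyond the branch. We use (\ref{VarBranches}) and (\ref{BoundE}), whose derivations do not require the absence of trapped modes. Consider on $\mH$ the form
\[
\fa(u,v)-i\rho(u)\cdot\rho(v)+\fe_{1,L}(u,v)-\eps k\tan(kL)\,\mu_1(u)\mu_1(v).
\]
It depends holomorphically on $L$ in the connected set $\{\mathrm{Re}\,L>0,\ \cos(kL)\ne0\}$. There $\mathrm{Re}\tanh(\gamma_qL)>0$, so the associated operator is Fredholm of index zero. Let $L$ be real and let $u$ be in the kernel. Taking $v=\overline u$ and the imaginary part, we get $\rho(u)=0$. So the non zero elements of the kernel are exactly the restrictions of the trapped modes. By the analytic Fredholm theorem, it suffices to find one length $L>0$ with $\cos(kL)\ne0$ for which there is no trapped mode.

Let $L_p=p\pi/k$ for integers $p\ge1$. On the real space $\mH_0=\{v\in\mH\text{ real valued},\ \rho(v)=0\}$, consider the forms $\mathfrak q_p=\fa+\fe_{1,L_p}$. Let $\iota_p$ be the largest dimension of a subspace on which $\mathfrak q_p$ is negative definite. It is finite because $\mH$ is compactly embedded in $\mL^2(\Om_d)$. The forms increase with $p$, so $\iota_p$ is non increasing and $\iota_{p-1}=\iota_p$ for some $p\ge2$.

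Assume that there is a trapped mode $u$ for the length $L_p$. We may take it real. Since $\sin(kL_p)=0$, (\ref{VarBranches}) gives $u\in\mH_0$ and $\mathfrak q_p(u,\cdot)=0$. The trace of $u$ on $\sigma_1$ is not constant. Indeed, otherwise $u$ would be a multiple of $\cos(k(1+L_p-y))$ in the branch, hence in the whole waveguide by analyticity, which is impossible for a trapped mode. As $\tanh$ is strictly increasing, it follows that $\mathfrak q_{p-1}(u,u)<\mathfrak q_p(u,u)=0$.

Let $W$ be a subspace of dimension $\iota_p$ on which $\mathfrak q_p$ is negative definite. Then $u\notin W$, and for $w\in W\setminus\{0\}$, $\lambda\in\R$,
\[
\mathfrak q_{p-1}(w+\lambda u,w+\lambda u)\le\mathfrak q_p(w+\lambda u,w+\lambda u)=\mathfrak q_p(w,w)<0.
\]
So $\mathfrak q_{p-1}$ is negative definite on $W\oplus\R u$. This contradicts $\iota_{p-1}=\iota_p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemGreen}]
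i) The function $w_h$ solves the Helmholtz equation in $\Om_d$, with the Neumann condition on $(d_0;d)\times\{1\}$. By even reflection, it is analytic up to this segment. If $h\cdot f$ vanishes on $I$, then the Cauchy data of $w_h$ vanish on $I\times\{1\}$. So $w_h=0$ in the connected set $\Om_d$, and $h\cdot\rho=0$. Since $\rho$ is onto, $h=0$.

ii) For $x'\in I$ and $z\in\R^2$, set $\mathcal Y_{x'}(z)=-\frac12Y_0(k|z-(x',1)|)$. Let $\chi\in\mathscr C_0^\infty((d_0;d)\times(0;2))$ be real, even with respect to the line $y=1$, and equal to $1$ near $\overline I\times\{1\}$. Put
\[
\phi_{x'}=2\nabla\chi\cdot\nabla\mathcal Y_{x'}+\mathcal Y_{x'}\Delta\chi,\qquad r_{x'}=w_{\phi_{x'}}.
\]
The map $x'\mapsto\phi_{x'}\in\mL^2(\Om_d)$ is smooth, and so is $x'\mapsto r_{x'}\in\mH$. Each $\partial^s_{x'}r_{x'}$ solves the homogeneous Helmholtz equation with Neumann condition in a fixed neighbourhood of $\overline I\times\{1\}$. By reflection and interior elliptic estimates, $g_{\rm reg}(x,x'):=r_{x'}(x,1)$ has the stated regularity.

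For $\xi\in\mathscr C_0^\infty(I)$, the single layer potential $U=\int_I\mathcal Y_{x'}\,\xi(x')\,dx'$ solves the Helmholtz equation for $y<1$, with $\partial_yU=\xi$ on $y=1$. Green's formula gives
\[
\fa_\kappa(\chi U,v)=\int_I\xi(x)v(x,1)\,dx-\int_{\Om_d}(2\nabla\chi\cdot\nabla U+U\Delta\chi)\,v.
\]
Hence $w_\xi=\chi U+\int_Ir_{x'}\,\xi(x')\,dx'$. Taking the trace on $I\times\{1\}$, we obtain the kernel (\ref{Kernel}), and the formula extends to $\xi\in\mL^2(I)$ by density. The symmetry of $g$, and so of $g_{\rm reg}$, follows from that of $G$.
\end{proof}

\end{document}
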